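\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}
\title[$C^*$-algebras of Anosov flows]
{Classification of the $C^*$-algebras of homologically full Anosov flows in dimension three}
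\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the crossed product of a transitive, homologically full Anosov flow on a closed orientable three-manifold is classified by the first homology group of the manifold. We also prove that the topological graph algebras of hyperbolic automorphisms of the punctured torus are classified up to stable isomorphism by the Bowen--Franks group.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is to solve the isomorphism problem for a family of $C^*$-algebras coming from hyperbolic dynamics on manifolds. These algebras have uncountably many ideals and no minimal one, and they do not absorb the Jiang--Su algebra. Nevertheless a single finitely generated abelian group classifies them.

T.~Katsura \cite{Ka} attached a $C^*$-algebra $\cO(E)$ to each topological graph $E$ and computed its $K$-theory. His class contains the Cuntz--Krieger algebras and the homeomorphism $C^*$-algebras, and for both the basic question is what the algebra remembers of the dynamics. For simple Cuntz--Krieger algebras the answer, up to stable isomorphism, is the Bowen--Franks group (see \cite{Ro}). Minimal homeomorphisms and flows are treated in \cite{GPS,TW,HSWW}, and Cantor systems with finitely many minimal sets in \cite{BNS}. For hyperbolic systems the closest result known to us is a rigidity theorem. By M.~Boyle and D.~Handelman \cite{BH}, irreducible shifts of finite type with stably isomorphic crossed products are flow equivalent. We show that on three-manifolds much more is forgotten.

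Let $M$ be a closed connected orientable three-manifold with a smooth transitive Anosov flow, and let $F\subset M$ be empty or one periodic orbit. We call $(M,F)$ {\em full} if the classes of the periodic orbits generate $H_1(M,F)=H_1(M)/\langle[F]\rangle$ as a semigroup. This is automatic when the group is finite \cite{PP}. It holds for the homologically full flows of R.~Sharp \cite{Sh}, which include all contact Anosov flows \cite{GRH}. Our main result, Theorem \ref{main}, says that for two full pairs with $F,F'$ both empty or both non-empty,
$$C_0(M\setminus F)\rtimes\R\cong C_0(M'\setminus F')\rtimes\R
\quad\Longleftrightarrow\quad H_1(M,F)\cong H_1(M',F').$$
Thus all transitive Anosov flows on all integral homology spheres have the same $C^*$-algebra. So do all contact Anosov flows on a given three-manifold. For a hyperbolic matrix $B\in SL_2(\Z)$, the stable isomorphism class of the topological graph algebra $C_0(\T^2\setminus\{1\})\rtimes_B\Z$ is determined by $\coker(1-B)$, and does not determine the entropy of $B$.

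In Section 1 we prove that two subalgebras of a product of copies of $C(\T,\K)$ are isomorphic if they agree modulo operators of small rank and have compatible $KK$-theory. The method is the lifting technique of C.~Schafhauser \cite{Sc1,Sc2} and of \cite{CGSTW}. The trace-kernel ideal is replaced by the ideal of Cuntz-null sequences of \cite{FLL}, and we use G.~Szab\'o's uniqueness theorem \cite{Sz}. In Section 2 we check the hypotheses for Anosov flows. In Section 3 we code the flow by a partition whose boundary points have dense orbits. Such a partition is not Markov, and we study it through follower intervals in the manner of F.~Hofbauer \cite{Ho}. In Sections 4 and 5 we compare the resulting subshift with a shift of finite type by pushing its forbidden words to ever rarer places. This is a marker construction in the tradition of \cite{KS}. The classification is completed in Section 6.

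We write $\K$ for the compact operators, $a\precsim b$ for Cuntz subequivalence, and $[a]$ for the class in the Cuntz semigroup. Traces are lower semicontinuous with values in $[0,\infty]$, and $d_\tau$ is the dimension function of a trace $\tau$. For separable nuclear $A$, the group $KK(A,D)$ is the limit over the separable subalgebras of $D$. It has six-term sequences for all extensions in the second variable.

\section{An isomorphism theorem}

In this section we fix a set $\Gamma$ and put $P=\prod_{\gamma\in\Gamma}C(\T,\K)$. We also fix countably many functions $w\colon\Gamma\to\N$, called {\em weights}. We assume that any two weights dominate a positive multiple of a third, and that every $\gamma$ is a zero of some weight. For $x\in P$, let $\rk_\gamma(x,\e)$ be the maximum over $z\in\T$ of the number of singular values of $x_\gamma(z)$ exceeding $\e$. Set
$$U(w,\e)=\{x\in P\mid \rk_\gamma(x,\e)\le\e w(\gamma)\text{ for all }\gamma\}.$$
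We have $U(w,\e)+U(w,\e')\subset U(w,\e+\e')$, and each $U(w,\e)$ is invariant under adjoints and under multiplication by contractions. These sets are the basic neighborhoods of $0$ for a metrizable topology, the {\em weight topology}. Convergence refers to this topology unless we say otherwise, and boundedness refers to the norm.

A bounded Cauchy sequence converges in norm at each $\gamma$, and hence converges. For a $C^*$-subalgebra $A\subset P$, let $\ov A$ be the set of limits of bounded sequences in $A$. Taking the limit is a $*$-homomorphism. Hence $\ov A$ is a $C^*$-algebra, its elements lift to sequences of the same norm, and it is closed under bounded limits.

\begin{definition}\label{adm}
A $C^*$-subalgebra $A\subset P$ is {\em admissible} if the following hold.
\begin{enumerate}
\item $A$ is separable, stable and antiliminal, has finite nuclear dimension, and satisfies the UCT.
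\item In the Cuntz semigroup of a quotient of $A$, the relations $s\ll s$ and $2s\le s$ imply $s=0$.
\item The sets $V(a,\e)=\{x\in A\mid(|x|-\e)_+\precsim a\}$, for $0\ne a\in A_+$ and $\e>0$, form a neighborhood basis of $0$ in $A$.
\end{enumerate}
\end{definition}

By Glimm's lemma, each non-zero hereditary subalgebra of such an $A$ contains a non-zero image of the cone over $M_n$ for every $n$. If $A$ has nuclear dimension $m$, then \cite[Theorem 1, Lemma 1]{Rob} and Haagerup's theorem on quasitraces give
\begin{equation}\label{comp}
2d_\tau(a)\le d_\tau(b)\text{ for all traces }\tau\quad\Longrightarrow\quad[a]\le(m+1)[b].
\end{equation}

Let $A,B$ be admissible with $\ov A=\ov B$. For a $C^*$-subalgebra $D\subset\ov B$, let $E(D,B)\subset\ell^\infty(B)/c_0(B)$ consist of the sequences converging to elements of $D$. With $N_B=E(0,B)$ we get an extension
$$0\to N_B\to E(A,B)\to A\to0.$$

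\begin{lemma}\label{large}
If $y\in E(A,B)\setminus N_B$ and $x\in N_B$ are positive, then $x\precsim y$ in $E(A,B)$.
\end{lemma}

\begin{proof}
Let $m$ be the nuclear dimension of $B$. First take a bounded sequence $(y_n)$ in $B_+$ converging to $a\in A_+$ with $\|a\|=1$. Put $a'=(a-1/2)_+$ and $y_n'=(y_n-1/2)_+$. We claim that some non-zero $c\in B_+$ satisfies $[c]\le(m+1)[y_n']$ for all large $n$.

Choose a basic neighborhood $U$ with $(U+U)\cap A\subset V(a',1/8)$. By (iii) there is $b\in B_+\cap U$ of norm one. Choose $c_0\in B_+$ and $\delta>0$ with $3[c_0]\le[(b-1/2)_+]$ and $c=(c_0-\delta)_+\ne0$. Take $U'\subset U$ with $(U'+U')\cap B\subset V(c,1/8)$, and $b'\in A_+$ with $b-b'\in U'$. Since $b'\in V(a',1/8)$, we can write $b'=r^*a'r+z$ with $r,z\in A$ and $\|z\|\le1/4$. Approximate $r,z$ by bounded sequences $r_n,z_n$ in $B$ with $\|z_n\|\le1/4$. Then $b-r_n^*y_n'r_n-z_n$ converges to $b-b'$, so it lies in $V(c,1/8)$ for large $n$. For such $n$,
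$$3[c_0]\le[(b-1/2)_+]\le[y_n']+[c].$$
Modulo the ideal generated by $y_n'$ this reads $3[c_0]\le[c]\ll[c_0]$. By (ii), $c_0$ lies in that ideal. Hence $d_\tau(c)<\infty$ whenever $d_\tau(y_n')<\infty$, and we get $2d_\tau(c)\le d_\tau(y_n')$. The claim follows from \eqref{comp}.

Now map the cone $C_0(0,1]\otimes M_{m+1}$ into the hereditary subalgebra generated by the image of $y$ in $A$, so that $t\otimes e_{11}$ goes to an element of norm one. By projectivity \cite{Lo}, this map lifts to the hereditary subalgebra generated by a positive sequence representing $y$. Let $(h_n)$ be the image of $t\otimes1$. The claim, applied to the image of $t\otimes e_{11}$, gives $c\precsim(h_n-1/2)_+$ for large $n$. For $\e>0$ we have $(x_n-\e)_+\precsim c$ eventually. So $(x_n-\e)_+$ is approximated in norm by elements $r_n^*h_nr_n$ with $(r_n)$ bounded. Multiplying $(r_n)$ on the right by an approximate unit of $N_B$, we obtain $x\precsim(h_n)\precsim y$.
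\end{proof}

\begin{lemma}\label{lift}
Every element of $KK(A,E(A,B))$ lifting $[\id_A]$ is the class of a $*$-homomorphic section. Two sections with the same class are approximately unitarily equivalent through unitaries in $1+N_B$.
\end{lemma}

\begin{proof}
Since $B$ is stable, $N_B$ satisfies the stability criterion of \cite{HR}. By adjoining countably many witnesses countably often, we can enlarge any separable subset of $E(A,B)$ to a separable subalgebra $E_0$ with the following properties: $E_0$ maps onto $A$, the ideal $J=E_0\cap N_B$ is stable, and Lemma \ref{large} holds in $E_0$.

For positive $y\in E_0\setminus J$, the hereditary subalgebra $J_y$ generated by $yJy$ is full in $J$. If $x,e\in J_y$ are positive and $ex=x$, then $x\precsim(1-e)y(1-e)$, and the latter element is orthogonal to $x$. So $J_y$ is stable by \cite{HR}. Thus $E_0$ is a purely large extension of the non-unital nuclear algebra $A$. It is therefore absorbing (\cite{EK}, \cite[Theorem 2.1]{Ga}), and each of its sections is an absorbing representation in $\mathcal M(J)$.

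If $[\id_A]$ lifts to $KK(A,E_0)$, the class of the extension vanishes, so there is a section $\varphi_0$. Every element of $KK(A,J)$ is the class of a Cuntz pair $(\varphi,\varphi_0)$ \cite[Section 5]{CGSTW}. This proves the first assertion. Since the extension splits, $KK(A,J)\to KK(A,E_0)$ is injective. The second assertion now follows from \cite[Theorem A]{Sz}, which says that absorbing representations forming a Cuntz pair of class zero are asymptotically unitarily equivalent through unitaries in $1+J$.
\end{proof}

\begin{theorem}\label{iso}
Let $A,B\subset P$ be admissible with $\ov A=\ov B$. Suppose that the inclusion $B\to\ov B$ carries some invertible $\kappa\in KK(A,B)$ to the class of the inclusion $A\to\ov B$. Then $A\cong B$.
\end{theorem}

\begin{proof}
{\em Step 1.} We move $A$ into $B$. Let $E$ be $B$ or $E(\ov B,B)$, with its natural map $q$ to $\ov B$, and set
$$Q(E)=\{(a,f,e)\in A\oplus C([0,1],\ov B)\oplus E\mid f(0)=a,\ f(1)=q(e)\}.$$
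By the assumption and the Mayer--Vietoris sequence, $([\id_A],\kappa)$ lifts to $KK(A,Q(B))$. By excision, the inclusion of $E(A,B)$ in $Q(E(\ov B,B))$ as constant paths induces an isomorphism on $KK(A,\cdot)$. So the lift defines $s\in KK(A,E(A,B))$ over $[\id_A]$. A reindexing $r\colon\N\to\N$ with $r(n)\to\infty$ acts on these algebras and fixes $Q(B)$. Hence it fixes $s$.

Let $\varphi$ be a section of class $s$, represented by maps $\varphi_n\colon A\to B$. Fix a finite subset of $A$, $\e>0$ and a neighborhood $U$. For all large $n,n'$ there is a unitary $v\in1+(B\cap U)$ with $\|v\varphi_{n'}(a)v^*-\varphi_n(a)\|<\e$ on the finite set. Indeed, otherwise two reindexings of $\varphi$ would contradict Lemma \ref{lift}. We can therefore choose indices $n_k\to\infty$ and unitaries $u_k=v_1\cdots v_k\in1+B$ such that $u_k-1$ is Cauchy and $u_k\varphi_{n_k}(a)u_k^*$ converges in norm for all $a$. The limit is a $*$-homomorphism $\varPhi\colon A\to B$, and $\varPhi(a)=uau^*$ for the unitary $u=\lim u_k\in1+\ov B$.

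The maps $\varPhi_*$ and $\kappa_*$ agree in $K_*(\ell^\infty(B)/c_0(B))$, into which $K_*(B)$ injects. So $\varPhi$ is a $KK$-equivalence by the UCT. Replacing $A$ by $uAu^*$, we may assume that $A\subset B$ and that the inclusion is a $KK$-equivalence.

{\em Step 2.} By Lemma \ref{lift} there is a section $\psi\colon B\to E(B,A)$ whose restriction to $A$ has the class of the constant embedding. Since $KK(A,N_A)$ injects into $KK(A,E(B,A))$, these two classes already agree in $KK(A,E(A,A))$. After conjugating by a unitary in $1+N_A$, we may assume that $\psi(a)$ is close to $a$ on a given finite subset of $A$.

Regard $\psi$ as a section of $E(B,B)$. It has the class of the constant embedding of $B$, because this is so after restriction to $A$. Hence there is a unitary $v\in1+N_B$ with $vbv^*$ close to $\psi(b)$ on a given finite subset of $B$. A late term $v_n$ of $v$ almost commutes with the given subset of $A$, and conjugates the given subset of $B$ almost into $A$. Elliott's intertwining argument \cite[Proposition 2.3.5]{Ro} gives $A\cong B$.
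\end{proof}

\section{$C^*$-algebras of Anosov flows}

In this section we place $A_M=C(M)\rtimes\R$ in the setting of Section 1. For shadowing, specification and the inclination lemma we refer to \cite{FH}.

Let $\Gamma$ be the set of periodic orbits. They are dense, and $C(\gamma)\rtimes\R\cong C(\T,\K)$, so $A_M\subset P$. We write $\pi_{\gamma,z}$ for the corresponding irreducible representations, and $\pi_p$ for the regular representation on $L^2(\R)$ at $p\in M$. The weights are $w_S(\gamma)=|\gamma\cap S|$, where $S$ runs over a countable basis of small open discs in a complete transversal. A flow box over $S$ gives a hereditary subalgebra $C_0(S)\otimes\K$. Let $b_S$ be the tensor product of a strictly positive function and a minimal projection. The rank of $\pi_{\gamma,z}(b_S)$ is $w_S(\gamma)$.

\begin{proposition}\label{flowadm}
The algebra $C_0(M\setminus F)\rtimes\R$ is admissible.
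\end{proposition}

\begin{proof}
We treat $A_M$. The conditions then pass to the ideal, whose UCT follows from the Thom isomorphism.

(i) Stability is proved in \cite{HS} and finite nuclear dimension in \cite{HW}. The UCT follows from the Thom isomorphism \cite{Bl}. Since non-periodic points are dense, each non-zero ideal contains some $b_S$ (apply \cite{AS} in its form for the transversal groupoid). If $p$ has a dense orbit, then $\pi_p$ is faithful and irreducible, and no $\pi_p(b_S)$ is compact. So $A_M$ is antiliminal.

(ii) Suppose that $s=[a]\ne0$ violates the condition. We may pass to a primitive quotient. By \cite[Chapter 8]{Wi} this is $\K$, which is impossible, or $C(Y)\rtimes\R$ for an orbit closure $Y$. Put $O=\{p\in Y\mid\pi_p(a)\ne0\}$. Since $s\ll s$, there is a compact transversal set $Q\subset O$ whose relative interior meets every orbit in $O$. Fix an orbit in $O$. The number of its visits to $Q$ during $[-T,T]$ grows at most linearly. So for suitable $T\to\infty$, the length measures on these segments, divided by the number of visits, converge to a non-zero invariant Radon measure on $O$ (compare \cite{KMR}). Its dual trace $\tau$ satisfies $0<d_\tau(a)<\infty$. This contradicts $2s\le s$.

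(iii) If $k[a]\le[b_S]$ and $k\ge1/\e$, then $V(a,\e)\subset U(w_S,\e)$. For the converse, let the closure of $S_0$ lie in $S$. We show that for small $\eta$, every positive $x\in A_M\cap U(w_{S_0},\eta)$ satisfies
\begin{equation}\label{est}
d_\tau((x-8\eta)_+)\le8\eta\,d_\tau(b_S)\quad\text{for all traces }\tau.
\end{equation}
This suffices by \eqref{comp}. Indeed, given $a\ne0$, we can choose $a'\ne0$ with $(m+1)[a']\le[a]$, and then $S$ with $[b_S]$ below a multiple of $[a']$.

Take a self-adjoint $x_0\in C_c(\R,C(M))$ with $\|x-x_0\|<\eta$. For a bounded interval $I$, let $n(p,I)$ be the number of eigenvalues above $3\eta$ of the compression of $\pi_p(x_0)$ to $L^2(I)$. Let $I^L$ be the $L$-neighborhood of $I$, and let $l(p,I^L)$ be the number of visits of the orbit of $p$ to $S$ during $I^L$.

By specification, this orbit segment is followed with a fixed small accuracy by a periodic orbit $\gamma$ whose period exceeds $|I^L|$ by a bounded amount. Hence $w_{S_0}(\gamma)\le l(p,I^L)+C$, where $C$ depends only on $S_0$ and $S$. By hyperbolicity, after a time shift the two orbits are as close as we like during $I$, once $L$ is large. Fix $L$, independent of $p$ and $I$, so large that the compressions of $\pi_p(x_0)$ and $\pi_{\gamma,z}(x_0)$ to $L^2(I)$ differ by less than $\eta$. The min-max principle gives
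$$n(p,I)\le\rk_\gamma(x,\eta)\le\eta\,(l(p,I^L)+C).$$
Assume that $\eta C\le1/2$. Since $n(p,I)$ is an integer, we get
\begin{equation}\label{seg}
n(p,I)\le2\eta\,l(p,I^L).
\end{equation}

In particular $(x-8\eta)_+$ lies in $C_0(O)\rtimes\R$, where $O$ is the saturation of $S$. If $d_\tau(b_S)<\infty$, then $\tau$ is densely finite on this ideal. There it is the sum of an integral of the traces $\Tr\circ\pi_{\gamma,z}$ and the dual trace of an invariant Radon measure $\mu$ on $O$ \cite{Ne}. For the first summand, \eqref{est} holds by assumption.

Extend the second summand to $C(M\times\R/T\Z)\rtimes\R$, using the normalized Lebesgue measure on the circle. Take $k_1,k_2\in C(\R/T\Z)_+$ with $k_1^2+k_2^2=1$, supported in arcs of length $3T/4$, and with Lipschitz constants $O(1/T)$. For large $T\ge2L$ we have $\|x_0-\sum_ik_ix_0k_i\|<\eta$, and so
$$x\le8\eta+\sum_i(k_ix_0k_i-3\eta)_+.$$
Each $k_ix_0k_i$ lies in a subalgebra $C(M,\K(L^2(I)))$ with $|I|\le T$, on which the trace is $T^{-1}\int\Tr\,d\mu$. By \eqref{seg},
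$$d_\tau((x-8\eta)_+)\le\frac2T\cdot2\eta\,(T+2L)\,d_\tau(b_S)\le8\eta\,d_\tau(b_S).\qedhere$$
\end{proof}

\section{Labelled subshifts and the coding of a flow}

From now on we fix a group $H=\bigoplus_i\Z/m_i$, a finite sum with $m_i\ge0$.

A {\em labelled subshift} is an infinite transitive subshift $Z$ with dense periodic orbits, together with a map $c$ from its alphabet to $H$. We extend $c$ additively to words. When we treat pairs with $F\ne\emptyset$, one periodic orbit of label zero is {\em marked}. We call $Z$ {\em full} if the labels of the periodic orbits generate $H$ as a semigroup. A {\em forbidden word} always means a minimal word not occurring in $Z$. A {\em run} of a periodic orbit is a finite subword of it.

Put $D_Z=(C(Z)\rtimes\Z)\otimes\K$. A periodic point gives a representation on $\ell^2(\Z\times\N)$ with image $C(\T,\K)$, so $D_Z$ lies in a product $P_Z$ as in Section 1. The weights are the numbers $\#_v(\gamma)$ of occurrences per period of a word $v$ of $Z$. The implementing unitary defines $[u]\in K_1(D_Z)$. An integer lift of the $i$-th coordinate of $c$ defines $[c_i]\in K_0(D_Z)/m_i$.

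\begin{definition}
We write $Z\approx Z'$ if there are a bijection of periodic orbits, preserving the marks, and isomorphisms between the corresponding factors of $P_Z$ and $P_{Z'}$, which identify the weight topologies, the algebras $\ov{D_Z}$ and $\ov{D_{Z'}}$, and the images of $[u]$ and $[c_i]$ in $K_1(\ov{D_Z})$ and $K_0(\ov{D_Z})/m_i$.
\end{definition}

This is an equivalence relation. Recoding, and inducing on a clopen cross section with the labels added up, preserve $D_Z$ and all these data. So a flow equivalence which preserves the marks and the cohomology class of $c$ implies $\approx$.

\subsection*{Schemes}
Let $X$ be a labelled subshift with periodic orbits $\gamma_1,\gamma_2,\ldots$. A {\em scheme} for $X$ has a finite index set $I=I_+\sqcup I_-\sqcup\{0\}$ and a finite set $\mathcal U$ of words. For each $i\in I$ and each {\em generation} $k$ it has words $\alpha_i^k,\beta_i^k,d_i^k,j_i^k$ and non-empty finite sets of words $\mathcal E_i^k,\mathcal F_i^k$. It also has integers $t_k$ and $G_k\le N_k\le G_k'$. The words $\alpha_i^k,\beta_i^k$ are periods of pairwise different periodic orbits, and $(\alpha_i^k)^\infty d_i^k(\beta_i^k)^\infty\in X$. Omitting the subscript $i$ on the right, we put
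\begin{align*}
\omega_i&=(\beta^0)^{G_0'}j^0\,(\alpha^1)^{G_1}d^1(\beta^1)^{G_1'}j^1\,(\alpha^2)^{G_2}d^2(\beta^2)^{G_2'}\cdots&&(i\in I_+),\\
\omega_i&=\cdots(\alpha^2)^{G_2'}d^2(\beta^2)^{G_2}\,j^1(\alpha^1)^{G_1'}d^1(\beta^1)^{G_1}\,j^0(\alpha^0)^{G_0'}&&(i\in I_-).
\end{align*}
The {\em left guard} $\lambda_i^k$ is the whole part of $\omega_i$ before $d_i^k$ if $i\in I_+$, and is $(\alpha_i^k)^{G_k}$ otherwise. The {\em right guard} $\rho_i^k$ is the whole part of $\omega_i$ after $d_i^k$ if $i\in I_-$, and is $(\beta_i^k)^{G_k}$ otherwise. We require $N_k\ge|u\lambda_i^kd_i^k\rho_i^k|+2$ for all $i$ and $u\in\mathcal U$.

When $k\ge1$ is fixed, we abbreviate $\alpha=\alpha_0^{k+1}$, $\beta=\beta_0^{k+1}$ and $d=d_0^{k+1}$. Let $s_k$ be the largest length of the words $d_i^k$ and $e\alpha^{t_k+1}d\beta^{t_k+1}f$, for $i\in I$, $e\in\mathcal E_i^k$ and $f\in\mathcal F_i^k$. We require the following.
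\begin{itemize}
\item[(S1)] If $avb$ is forbidden, where $a,b$ are letters and $v$ is non-empty, then for some $u\in\mathcal U$ the word $v$ is a prefix of $u\omega_i$ with $i\in I_+$, or a suffix of $\omega_iu$ with $i\in I_-$.
\item[(S2)] If a word $\ell$ of $X$ has length at most $N_{k+1}$ and ends with $\lambda_i^k$, then $\ell e\alpha^\infty$ occurs in $X$ for some $e\in\mathcal E_i^k$. If it begins with $\rho_i^k$ instead, then $\beta^\infty f\ell$ occurs in $X$ for some $f\in\mathcal F_i^k$. Moreover $c(\alpha)=c(\beta)=0$ and $c(edf)=c(d_i^k)$ for all $e\in\mathcal E_i^k$, $f\in\mathcal F_i^k$.
\item[(S3)] No forbidden word of length at most $N_{k+1}$ contains $\alpha^{t_k}$ or $\beta^{t_k}$. The word $\alpha^{t_k}d\beta^{t_k}$ is not a run of $\gamma_1,\ldots,\gamma_k$ or of an orbit of generation $k+1$. The sequences $(\alpha_i^k)^\infty z(\beta_i^k)^\infty$, for $z=d_i^k$ and $z=e\alpha^td\beta^tf$ with $t\ge t_k$, lie in pairwise different orbits.
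\item[(S4)] For $k\ge2$, each $\alpha_i^k$ contains a run of each of $\gamma_1,\ldots,\gamma_k$ of length $k+2(s_1+\cdots+s_{k-2})$.
\end{itemize}
The data are chosen by induction. At stage $k$ we choose, in this order,
$$\alpha_i^{k+1},\ \beta_i^{k+1},\ d_i^{k+1},\ j_i^k,\ \mathcal E_i^k,\ \mathcal F_i^k;\qquad G_{k-1}';\qquad t_k;\qquad G_k;\qquad N_k.$$
The integer $G_k$ can be taken larger than any bound depending on the earlier choices. We impose such bounds when they are needed.

Runs of two different periodic orbits have a bounded overlap. Consequently the runs of a given orbit in the words above, other than the displayed ones, have a length bounded independently of the exponents not yet chosen. This is why the first part of (S3) holds for large $t_k$. The second part also holds for large $t_k$. So does the third, provided that different elements of $\mathcal E_i^k$, and of $\mathcal F_i^k$, describe different heteroclinic orbits.

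A full irreducible edge shift has a scheme with $I=\{0\}$ and with one element in each $\mathcal E_0^k$ and $\mathcal F_0^k$. Indeed, its forbidden words have length two, and any two vertices are joined by paths of every label.

\subsection*{Coding by rectangles}
Let $(M,F)$ be full with $H_1(M,F)=H$. A {\em rectangle} is a small transversal disc with product coordinates, whose coordinate lines lie in weak stable and weak unstable leaves. We call these lines stable and unstable arcs.

As in \cite{Bo}, take finitely many disjoint small rectangles whose interiors meet every orbit segment of a fixed short length. On each rectangle draw its own sides. Also pull back the sides of the nearby rectangles along the flow, and extend them across it. These arcs form the {\em grid}. Each of them comes from one side and lies in the leaf of that side. After a small perturbation no two arcs coincide, and then small moves of the sides do not change the pattern.

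The open cells of the grid form our alphabet. The return map extends continuously to the closure of each cell, and maps it onto a subrectangle of one rectangle, preserving the two kinds of arcs. Let $X$ be the closure of the set of itineraries of the orbits which miss the grid. A word occurs in $X$ exactly when the open rectangle of points with this itinerary is non-empty. The label of a cell is the homology class of its return path, closed up by fixed paths from the rectangles to a base point.

\begin{proposition}\label{scheme}
The sides can be chosen so that no periodic orbit meets the grid and $X$ has a scheme. Here $I_+$ and $I_-$ index the stable and the unstable sides.
\end{proposition}

\begin{proof}
We first note a consequence of fullness. Fix finitely many periodic orbits whose classes generate $H$ as a semigroup. A heteroclinic orbit between two given periodic orbits can be started in any given arc of the unstable leaf of the first. By shadowing, it can be made to wind on its way any prescribed large numbers of times around the fixed orbits. By varying these numbers we can give its connecting word any label. In the same way we obtain infinitely many periodic orbits of label zero containing prescribed runs.

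Choose the periodic orbits of generations $0$ and $1$, and heteroclinic orbits for $j_i^0$ and $d_i^1$. Put the side $i\in I_+$ on the stable leaf of $\beta_i^0$, and the side $i\in I_-$ on the unstable leaf of $\alpha_i^0$, so that the grid misses all these orbits. We describe the induction for $I_+$. For $I_-$ one reverses time.

At the beginning of stage $k$, the grid misses the compact invariant set $Z_{k-1}$ formed by the orbits chosen so far. The side $i$ lies on the stable leaf of a reference point whose itinerary follows $\omega_i$ until the run of $\beta_i^{k-1}$ and then stays in that run. In particular no periodic orbit meets the grid. Choose the periodic orbits of generation $k+1$ according to (S4) and the label condition in (S2). Choose heteroclinic orbits for $d_i^{k+1}$ and $j_i^k$.

Let $h$ be the point with past $(\alpha_i^k)^\infty$ and future $d_i^k(\beta_i^k)^\infty$. Let $J$ be an unstable arc around $h$, so short that all its points have the same past. On the two sides of $h$ in $J$, choose points $h^\pm$ in different orbits with futures $e^\pm\alpha^\infty$. Put $\mathcal E_i^k=\{e^+,e^-\}$, and define $\mathcal F_i^k$ symmetrically. By the first paragraph we can arrange the labels required in (S2).

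Let $Z_k$ be the union of $Z_{k-1}$, the new orbits, and $\gamma_1,\ldots,\gamma_{k+1}$. No new heteroclinic orbit is asymptotic to an orbit of generation $k-1$. So $Z_k$ has a positive distance $\delta_k$ from the grid.

By the inclination lemma we can move the reference point along its unstable arc so that its orbit makes $G_{k-1}'$ turns around $\beta_i^{k-1}$, follows $j_i^{k-1}$, makes $G_k$ turns around $\alpha_i^k$, follows $d_i^k$, and converges to $\beta_i^k$. We move the side with it. If $G_{k-1}'$ and $G_k$ are large, the grid moves by less than $4^{-k}\min_{l\le k}\delta_l$. Also, the new orbit stays as close as we like first to the old orbit and then to $Z_k$.

In the limit every $Z_k$ misses the grid and keeps its itineraries, and the reference points have the itineraries $\omega_i$. The forward orbits of the arcs coming from the side $i$ converge uniformly to the reference orbit. So, with the exponents large, they have the same itinerary after a bounded initial part. These initial parts form $\mathcal U$.

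We prove (S1). Let $Q$ be the rectangle of $v$, and let $Q_a,Q_b\subset Q$ be the rectangles of points preceded by $a$ and followed by $b$. They are non-empty and disjoint. They would meet if $Q_a$ had full unstable width and $Q_b$ had full stable width. Hence $Q$ is cut by the image of a stable side of the cell $a$, or by the preimage of an unstable side of the cell $b$. Thus $v$ is a part of the itinerary of a grid point, as asserted.

We prove (S2). The points with past $\ell$ form a rectangle. Let $W(\ell)$ be its interval of unstable coordinates. The interval $W_0=W((\alpha_i^k)^{G_k})$ contains $W(\ell)$ and the coordinates of $J$. An endpoint of $W(\ell)$ inside $W_0$ comes from a point on a stable arc of the grid, whose itinerary since then is a suffix of $\ell$ ending with $(\alpha_i^k)^{G_k}$. Since $|\ell|\le N_{k+1}$, this is possible only if $i\in I_+$ and the arc comes from the side $i$. The beginning of the last run in $\ell$ then shows that this itinerary has arrived exactly at the end of $\lambda_i^k$.

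All such points therefore have the same future, which begins with $d_i^k(\beta_i^k)^{G_k}$. For large $G_k$ their common coordinate lies between those of $h^-$ and $h^+$. So $W(\ell)$ is $W_0$ or one of the two pieces into which this coordinate cuts $W_0$, and it contains the coordinate of $h^+$ or of $h^-$. For large $G_k$ the rectangle is very close to the unstable leaf of $h$. It therefore contains a point with the same future as $h^+$ or $h^-$.
\end{proof}

Let $\widetilde M$ be the suspension of $X$ under the return time. It maps equivariantly onto $M$, and this map is one-to-one over the periodic orbits. We mark the orbit over $F$. Thus $A_M\subset C(\widetilde M)\rtimes\R\cong D_X$ inside the same product. The two weight topologies agree, since $\#_v$ counts the visits to the rectangle of $v$.

\begin{lemma}\label{cut}
We have $\ov{A_M}=\ov{D_X}$.
\end{lemma}

\begin{proof}
The functions $f\in C(\widetilde M)$ with $fA_M\subset\ov{A_M}$ form a closed, flow invariant algebra. By the Stone--Weierstrass theorem it suffices to treat $f(x,t)=1_{[a]}(x)g(t)$, where $a$ is a cell and $g$ is real with small support. Replace $1_{[a]}$ by a compactly supported function on the cell, with values in $[0,1]$ and equal to $1$ outside the $\delta$-neighborhood of the grid. This gives $f_\delta\in C(M)$. For $y\in A_M$ and $\e>0$, the number $\rk_\gamma((f-f_\delta)y,\e)$ is at most a constant times the number of passages of $\gamma$ through this neighborhood.

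Fix $k$. For small $\delta$, each passage is followed or preceded by the part of some $\omega_i$ up to generation $k$, and so by a run $(\alpha_i^k)^{G_k}$. One run accounts for a number of passages bounded independently of $k$. For a given word $v$ and large $k$, the run contains $G_k$ copies of $v$ by (S4). So the number of passages is $O(\#_v(\gamma)/G_k)$, and $f_\delta y\to fy$.
\end{proof}

\section{Rewriting}

Let $X$ have a scheme. In this section we remove its forbidden words one generation at a time. Each of them is traded for an extra letter which may occur only at very rare places.

Let $\star_k$ be a new letter with label $c(d_0^k)$. We construct subshifts $L_k\supset X$ of the following form.
\begin{itemize}
\item[$(*)_k$] $L_k$ consists of the sequences in the letters of $X$ and $\star_k$ which contain no forbidden word of $X$ of length at most $N_k$, and in which every $\star_k$ stands between $\lambda_0^k$ and $\rho_0^k$ and passes a test. The test depends only on which words of a finite {\em left list} end just before the star, and which words of a finite {\em right list} begin just after it. These words have no stars. No word of the left list contains a right guard $\rho_i^k$, and no word of the right list contains a left guard $\lambda_i^k$.
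\end{itemize}
We start with any irreducible $L_1$ of this form. For instance the test may always fail, so that $L_1$ is the Markov approximation of $X$ of order $N_1$.

Suppose that $L_k$ is given, and put $n=G_{k+1}$. The {\em cores} of type $i$ are the word $d_i^k$, the letter $\star_k$ if $i=0$, and the words
$$z_t=e\alpha^td\beta^tf\quad(t_k\le t\le n),\qquad z_\star=e\alpha^n\star_{k+1}\beta^nf,$$
where $e\in\mathcal E_i^k$ and $f\in\mathcal F_i^k$. All cores of one type have the same label. A {\em site} in a sequence is an occurrence of $\lambda_i^kz\rho_i^k$ with $z$ a core of type $i$. The stretches between consecutive cores of sites are called {\em gaps}.

\begin{lemma}\label{sites}
In any sequence the following hold.
\begin{enumerate}
\item The core of a site meets no other site. Gaps have length at least $G_k$. Exchanging cores for cores of the same type neither creates nor destroys sites.
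\item A forbidden word of length at most $N_{k+1}$ meets at most one core. If it is longer than $N_k$, it contains a site with core $d_i^k$ and $i\ne0$.
\item A word of the left list ending just before a core lies in the adjacent gap. The same holds for the right list.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a run of $\alpha_i^k$ or $\beta_i^k$ with $G_k/2$ periods an opening or a closing run, respectively. For large $G_k$, cores contain no such run. A left guard contains one only at its end, and a right guard only at its beginning.

If two sites share their maximal opening run, they share the next closing run, and they coincide by (S3). Otherwise the closing run of the first precedes the opening run of the second. Then the right guard of the first cannot reach the second core, and the left guard of the second cannot reach the first core. So the sites persist when cores are exchanged. A new site would meet none of the exchanged cores, so it would have been present before. This proves (i).

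A word meeting two cores contains a closing run followed by an opening run. By (S1), a forbidden word of length at most $N_{k+1}$ does not. The rest of (ii) follows from (S1) and the lower bound on $N_k$. A word of the left list reaching the previous core would contain a right guard, which proves (iii).
\end{proof}

Thus $L_k$ is defined by the absence of short forbidden words in the gaps, together with one condition at each site. That condition involves only the core of the site and the two adjacent gaps.

We say that a site is {\em defective} in either of two cases.
\begin{itemize}
\item It has type $i\ne0$, and $d_i^k$ in place of its core would meet a forbidden word of length in $(N_k,N_{k+1}]$, but no shorter one. Its {\em defect} is then $d_i^k$.
\item It has type $0$, and $\star_k$ in place of its core would pass the test. Its defect is then $\star_k$.
\end{itemize}
This property depends only on the two adjacent gaps.

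Suppose that the gaps contain no forbidden word of length at most $N_k$. By Lemma \ref{sites} they contain none of length at most $N_{k+1}$. Apply (S2) to the last $N_{k+1}$ letters of the gap before a site, or to the whole gap if it is shorter, and similarly on the right. We get $e$ and $f$ which create no forbidden word of length at most $N_{k+1}$ when the left gap is continued by $e\alpha^\infty$ and the right gap is preceded by $\beta^\infty f$. We {\em select} the first such $e$ and $f$ in a fixed order. By (S3), the corresponding cores $z_t$ and $z_\star$ meet no forbidden word of length at most $N_{k+1}$.

Let $L_{k+1}$ consist of the sequences with no forbidden word of length at most $N_{k+1}$ and no $\star_k$, in which every $\star_{k+1}$ lies in the selected core $z_\star$ of a defective site. Define $\varPhi_k$ on $L_k$ by moving the core of every defective site one step along the chain
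\begin{equation}\label{chain}
\text{defect}\ \mapsto\ z_{t_k}\ \mapsto\ z_{t_k+1}\ \mapsto\ \cdots\ \mapsto\ z_n\ \mapsto\ z_\star
\end{equation}
formed with the selected $e$ and $f$. Cores outside this chain, and all other letters, are left alone.

In the first move we regard the whole core as replaced. In the other moves only the central word $\alpha^{t_k}d\beta^{t_k}$ is replaced, by $\alpha^{t_k+1}d\beta^{t_k+1}$ or by $\alpha^{t_k}\star_{k+1}\beta^{t_k}$. We call the replaced word an {\em input zone} and its substitute an {\em output zone}. They have the same label and length at most $s_k$. It is essential that $s_k$ is chosen before $G_k$, although the chain is very long.

\begin{proposition}\label{step}
The subshift $L_{k+1}$ has the form $(*)_{k+1}$. The rule $\varPhi_k$ is a bijection from the orbits of $L_k$ to those of $L_{k+1}$, and both it and its inverse read only a bounded context.

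Suppose that two periodic points of $L_{k+1}$ differ by exchanging non-empty subwords which occupy at most $t$ letters per period in each. Then $\varPhi_k^{-1}$ makes the same replacements in both, except at $4t$ sites per period at most.
\end{proposition}

\begin{proof}
At a site which is not defective, $L_k$ and $L_{k+1}$ allow the same cores. At a defective site, the only difference is that $L_k$ allows the defect and $L_{k+1}$ allows the selected $z_\star$. Both allow the intermediate cores of \eqref{chain}. By Lemma \ref{sites} the sites are independent, so $\varPhi_k$ is bijective.

The new left list consists of words $\ell e\alpha^n$. Here $\ell$ can end just before a core, and is a left guard, a word of the old left list, or a prefix of a forbidden word of length at most $N_{k+1}$. For large $G_{k+1}$, such a word can contain $(\beta_i^{k+1})^{G_{k+1}}$ only if $i\in I_-$ and $\ell$ is, apart from its first letter, a piece of $\omega_i$ ending with the run of $\alpha_i^k$. Then it lacks the following run of $\beta_i^k$, so it does not contain $\rho_i^{k+1}$. The right list is symmetric. This proves $(*)_{k+1}$.

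Finally, a site is treated in the same way in both points unless, in one of them, an exchanged letter lies in its core or in an adjacent gap. Each letter concerns at most two sites.
\end{proof}

\section{Passing to the limit}

In this section we prove that $L_1\approx X$. For a periodic point $x=x_1$ of $L_1$, put $x_{k+1}=\varPhi_k(x_k)$, and let $n_k=n_k(x)$ be the number of input zones in a period of $x_k$.

We cut $x_1$ and $x_k$ into corresponding {\em blocks of stage $k$}. At stage $1$ the blocks are the letters. To pass to stage $k+1$, we merge the blocks which meet one input zone. Corresponding blocks have the same label. Put $b_k=3^ks_1\cdots s_k$. If $G_k>b_{k-1}$, no block meets two zones. By induction, a block of stage $k+1$ then has length at most $b_k$ in each of $x_1,\ldots,x_{k+1}$.

Choose increasing numbers $R_k\ge1$ such that the block of stage $k-1$ at a position of $x_{k-1}$, and its word in $x_1$, are determined by the letters within distance $R_k$. Only $\varPhi_1,\ldots,\varPhi_{k-2}$ are involved, so $R_k$ is known before $G_k$ is chosen. We require
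\begin{equation}\label{growth}
G_k\ge2^kR_kb_k^3.
\end{equation}

By Lemma \ref{sites}, $G_kn_k$ is at most the period of $x_k$. So the step $\varPhi_k$ multiplies the period by at most $1+2^{-k}$. Hence the periods are bounded and $n_k=0$ for large $k$. The eventual value $y$ of $x_k$ lies in all late $L_k$, and so in $X$. Conversely, a periodic point of $X$ is fixed by all late $\varPhi_k$. Thus $x\mapsto y$ is a bijection of periodic orbits. We mark the orbit of $L_1$ which goes to the marked orbit of $X$.

\begin{lemma}\label{weights}
Let $v$ be a word of $X$ and $v'$ a word of $L_1$. For all large $k$, and all periodic $x$,
$$G_kn_k\le\#_v(x_k),\qquad G_kn_k\le2\#_{v'}(x).$$
The bijection $x\mapsto y$ identifies the two weight topologies.
\end{lemma}

\begin{proof}
Each input zone is preceded by its own run $(\alpha_i^k)^{G_k}$. So the first inequality follows from (S4).

Take a periodic orbit of $L_1$ containing $v'$. It becomes an orbit $\gamma=\gamma_l$ of $X$ at some stage $k_0\ge l$. Since the rules read a bounded context, there is $l_0$ such that disjoint runs of $\gamma$ of length $l_0$ in $x_{k_0}$ give different occurrences of $v'$ in $x$.

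By (S3), no output zone of $\varPhi_{k-1}$ lies inside a run of generation $k$. So at least $G_k/2$ periods of each run $(\alpha_i^k)^{G_k}$ are already present in $x_{k-1}$. For $t\ge k_0$, no output zone of $\varPhi_t$ lies inside a run of $\gamma$. So undoing $\varPhi_t$ shortens such a run by at most $2s_t$. By (S4), each of the $G_k/2$ periods leaves a run of $\gamma$ of length $k$ in $x_{k_0}$. For $k\ge l_0$ this gives the second inequality.

For the last assertion we use
$$|\#_v(x_{k+1})-\#_v(x_k)|\le(|v|+s_k)n_k.$$
Given $v$, the first inequality and \eqref{growth} give $\#_v(x_k)\le2\#_v(y)$ for a fixed large $k$. Some word $v'$ of $L_1$ forces an occurrence of $v$ at stage $k$, and then $\#_{v'}(x)\le C\#_v(y)$. Given $v'$, fix a large $k\ge k_0$ and let $v$ be a run of $\gamma$ so long that $\#_v(x_k)\le C\#_{v'}(x)$. The second inequality gives $\#_v(y)\le C'\#_{v'}(x)$. So each family of weights dominates the other.
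\end{proof}

\begin{proposition}\label{limit}
We have $L_1\approx X$.
\end{proposition}

\begin{proof}
Put $\Delta_k(x)=\sum_{j\ge k}R_jb_j^3n_j(x)$. By Lemma \ref{weights} and \eqref{growth}, for each word $v'$ we have $\Delta_k\le2^{2-k}\#_{v'}$ for large $k$. So elements whose ranks are $O(\Delta_k)$ converge to $0$.

For $a,a'\ge1$, fix a bijection $\{1,\ldots,a\}\times\N\to\{1,\ldots,a'\}\times\N$ which fixes $(1,0)$. Applied to the blocks of stage $k$, these bijections give unitaries $V_k$ between the Hilbert spaces of $x$ and $x_k$. They intertwine the translations by the periods. For each $x$ they are eventually equal to a unitary $V$, which we use to identify $P_{L_1}$ with $P_X$. The blocks changed after stage $k$ occupy at most $T_k=\sum_{j\ge k}b_jn_j$ letters per period in each of $x$, $x_k$ and $y$.

A generator $g=1_{[a]}u^l\otimes e_{pq}$ of $D_X$ is a partial permutation of the basis. The same formula defines an operator on the space of $x_k$. Conjugating it by $V_k$ gives a contraction in $D_{L_1}$, since the blocks of stage $k$ are determined by a bounded context. This contraction agrees with $g$ except on $O(T_k)$ basis vectors per period. Hence $D_X\subset\ov{D_{L_1}}$.

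Now let $g$ be a generator of $D_{L_1}$. Regard $y$ as a point of $L_k$ and decode it by $\varPhi_1^{-1}\cdots\varPhi_{k-1}^{-1}$. Transporting $g$ through the resulting blocks gives a contraction $g_k\in D_X$. The true blocks of stage $k$ are obtained by decoding $x_k$ instead.

By Proposition \ref{step}, $\varPhi_{k-1}^{-1}(y)$ and $x_{k-1}$ differ in $O(s_{k-1}T_k)$ letters per period. So the two decodings differ in $O(R_ks_{k-1}T_k)$ blocks, each of length at most $b_{k-1}$. Therefore $g_k$ and $g$ agree except on $O(\Delta_k)$ basis vectors per period. Hence $\ov{D_{L_1}}=\ov{D_X}$. Call this algebra $\mathbb A$.

Consider a bounded operator which acts inside each final block, in a way depending only on the two words of the block, and with rank at most a constant times their total length. Make the same choices on the blocks of stage $k$, with zero on blocks containing a star. We get an element of $D_{L_1}$ which differs from the operator by rank $O(\Delta_k)$. So all such {\em blockwise} operators lie in $\mathbb A$.

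Represent $[u]$, for $x$ and for $y$, by the shift on $\Z\times\{0\}$ extended by the identity. Each of these two unitaries is the product of the shift on the first letters of the blocks and a blockwise cyclic permutation. The latter is the exponential of a blockwise operator. So the two classes agree in $K_1(\mathbb A)$.

Represent $[c_i]$ by differences $[p_x^+]-[p_x^-]$ and $[p_y^+]-[p_y^-]$ of diagonal projections. In each block, the ranks of $p_x^+\oplus p_y^-$ and $p_y^+\oplus p_x^-$ differ by a multiple of $m_i$, since the labels agree. So these projections become equivalent, through a blockwise partial isometry, after adding $m_i$ copies of a blockwise projection to each. Thus the two classes agree in $K_0(\mathbb A)/m_i$.
\end{proof}

\section{The classification}

We first show that the relation $\approx$ forgets everything about a full shift of finite type.

\begin{proposition}\label{sft}
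Any two full labelled irreducible shifts of finite type are related by $\approx$.
\end{proposition}

\begin{proof}
After a flow equivalence we may take the shift $X$ to be the edge shift of a strongly connected graph, in which the marked orbit is a loop and every vertex emits at least two edges. We claim that adding an edge from a vertex $v$ to a vertex $v'$, with any label, does not change the $\approx$-class.

Let $q$ be a shortest path from $v$ to $v'$, empty if $v=v'$. Take different first return loops $a,b$ at $v$, where $a$ does not begin with the first edge of $q$. Begin a scheme for $X$ in which $\beta_0^1$ does not describe the orbit $a^\infty$, and write $\alpha=\alpha_0^1$ and $\beta=\beta_0^1$. Choose a path $\beta^\infty f$ ending with $bq$. Then choose a path $e\alpha^\infty$ beginning with a power $a^m$ which does not occur in $\beta^\infty f$. We can arrange that $c(e\star_1f)$ is the label of the new edge.

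No non-empty word is both a prefix of $e\alpha^\infty$ and a suffix of $\beta^\infty f$. Indeed, it would be a prefix of $a^m$ which equals $q$ or ends with $bq$, and this is impossible. So occurrences of $e\alpha^{G_1}\star_1\beta^{G_1}f$ cannot overlap. Substituting this word for the new edge is therefore a flow equivalence onto a subshift $L_1$ of the form $(*)_1$. No rule changes the marked loop. Proposition \ref{limit} proves the claim.

Now take two such graphs, with vertex sets $V$ and $V'$, and a sufficiently large finite multiset $\Lambda$ in $H$. Add edges until every ordered pair of vertices carries the labels $|V'|\Lambda$ in the first graph and $|V|\Lambda$ in the second. Record for each edge its terminal vertex and its place in the multiset. This conjugates both edge shifts to the full shift on an alphabet with labels $|V||V'|\Lambda$. The marked loops become letters of label zero, which can be matched.
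\end{proof}

\begin{theorem}\label{main}
Let $M,M'$ be closed connected orientable three-manifolds with transitive Anosov flows. Let $F\subset M$ and $F'\subset M'$ be both empty or both single periodic orbits, and suppose that both pairs are full. Then the following are equivalent.
\begin{enumerate}
\item $C_0(M\setminus F)\rtimes\R\cong C_0(M'\setminus F')\rtimes\R$.
\item $H_1(M,F)\cong H_1(M',F')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call the two algebras $A$ and $A'$, and put $H=H_1(M,F)$. In dimension three, $K^0(M,F)\cong H^0\oplus H^2$ and $K^1(M,F)\cong H^1\oplus H^3$, where cohomology is relative to $F$. We have $H^3=\Z$, the torsion of $H^2$ is $\operatorname{Ext}(H,\Z)$, and the Euler characteristic is zero. So the Thom isomorphism gives $K_1(A)\cong\Z\oplus H$. This proves (i)$\Rightarrow$(ii).

Assume (ii), and identify both groups with $H=\bigoplus_i\Z/m_i$. Let $X,X'$ be the codings of Proposition \ref{scheme}. By Proposition \ref{limit}, each is $\approx$-equivalent to its Markov approximation $L_1$, which is full. By Proposition \ref{sft}, $X\approx X'$. By Lemma \ref{cut}, $A_M$ and $A_{M'}$ now lie in one product $P$ and have the same closure $\mathbb A$. Convergence implies norm convergence at the coordinate $F$. So $\ov A=\ov{A'}$ is the kernel $\mathbb A_F$ of the evaluation at $F$, where $\mathbb A_\emptyset=\mathbb A$. By Proposition \ref{flowadm}, it remains to check the $KK$-condition of Theorem \ref{iso}.

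Consider the following classes. We read $M/F$ as $M$ when $F$ is empty.
\begin{itemize}
\item[(a)] The unit of $K^0(M)$, if $F=\emptyset$.
\item[(b)] For $m_i=0$, the class in $K^1(M,F)$ of a map $M/F\to\T$ inducing the $i$-th coordinate of $H$.
\item[(c)] For $m_i>0$, the class $\xi_i^*\zeta_i\in K^1(M,F;\Z/m_i)$. Here $\xi_i$ maps $M/F$ to the lens space $S^3/(\Z/m_i)$ and induces the $i$-th coordinate of $H$. The class $\zeta_i$ is fixed on the lens space so that its Bockstein generates $\widetilde K^0=\Z/m_i$.
\item[(d)] A generator of $H^3\subset K^1(M,F)$, and the reduced classes of line bundles forming a basis of $H^2$ modulo torsion.
\end{itemize}
The Bocksteins of the classes (c) generate the cyclic summands of the torsion of $H^2$. By the UCT and the Thom isomorphism, the classes (a)--(d) define a $KK$-equivalence $\sigma\in KK(C,A)$. Here $C$ is a direct sum of algebras representing $K$-theory and $K$-theory with coefficients, and it depends only on $H$ and on whether $F$ is empty. Similarly we get $\sigma'\in KK(C,A')$. It suffices to show that $\sigma$ and $\sigma'$ have the same image in $KK(C,\mathbb A_F)$.

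Pull the classes back to the one-dimensional space $\widetilde M$, relative to the marked orbit. The classes (d) vanish. Up to universal signs, (a) becomes $[u]$, and (b) becomes a class which maps to $[c_i]\in K_0(D_X)$. The pull-back of $\xi_i$ is homotopic to a map into the generating circle of the lens space. So (c) becomes a fixed multiple, depending only on $\zeta_i$, of the reduction of an integral class which maps to $[c_i]\in K_0(D_X)/m_i$. The same holds for $M'$.

If $F=\emptyset$, the images of $\sigma$ and $\sigma'$ agree because $X\approx X'$. If $F\ne\emptyset$, consider the extension
$$0\to\mathbb A_F\to\mathbb A\to C(\T,\K)\to0.$$
The class $[u]$ maps to a generator of $K_1(C(\T,\K))$. So $K_0(\mathbb A_F)$ is a subgroup of $K_0(\mathbb A)$ with torsion free quotient, and $K_0(\mathbb A_F)/m_i\to K_0(\mathbb A)/m_i$ is injective. Again the images agree. Theorem \ref{iso} now gives $A\cong A'$.
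\end{proof}

For a hyperbolic $B\in SL_2(\Z)$, let $Y=\T^2\setminus\{1\}$ be the torus without its identity element, and let $E_B=(Y,Y,\id,B)$. This is a topological graph, and $\cO(E_B)\cong C_0(Y)\rtimes_B\Z$ by \cite[Section 2]{Ka}.

\begin{corollary}
For hyperbolic $B,B'\in SL_2(\Z)$, we have $\cO(E_B)\otimes\K\cong\cO(E_{B'})\otimes\K$ if and only if $\coker(1-B)\cong\coker(1-B')$.
\end{corollary}

\begin{proof}
Let $M$ be the mapping torus of $B$, and $F$ the orbit of the identity element. Then $\cO(E_B)\otimes\K\cong C_0(M\setminus F)\rtimes\R$. The group $H_1(M,F)=\coker(1-B)$ is finite, so the pair is full.
\end{proof}

\begin{example}
For $n\ge5$, the unit tangent bundle of the hyperbolic orbifold of type $(2,3,n+6)$ is a Seifert manifold with first homology $\Z/n$. The $n$-surgery on the figure-eight knot is a hyperbolic manifold with the same homology, and it carries a transitive Anosov flow \cite{Go}. This flow and the geodesic flow of the orbifold have isomorphic $C^*$-algebras.
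\end{example}

\begin{example}\label{cat}
The matrices $B=\left(\begin{smallmatrix}6&5\\1&1\end{smallmatrix}\right)$ and $B'=-\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ have different entropies, and both have Bowen--Franks group $\Z/5$. So $\cO(E_B)$ and $\cO(E_{B'})$ are stably isomorphic. They are not isomorphic, because only $B$ has orbits of period two.
\end{example}

\begin{remark}
Fullness cannot be omitted from Theorem \ref{main}. For a suspension with $F=\emptyset$, the period of an orbit $\gamma$ generates the image of $K_0$ under $\pi_{\gamma,z}$. So the mapping tori of Example \ref{cat} have the same homology but different $C^*$-algebras. Our rewriting changes periods, and we do not decide when the unital algebras $C(\T^2)\rtimes_B\Z$ are isomorphic.
\end{remark}

\end{document}
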